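\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{Schottky versus super Schottky at every spin curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\FM}{\mathfrak M}
\newcommand{\Aa}{\mathcal A}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
By work of Felder--Kazhdan--Polishchuk, Shen and Donagi--Noja, the least power of the Schottky ideal that lies in the super Schottky ideal is the $g$-th, in every genus $g\geq4$. This amounts to saying that, at a general even spin curve, the Szeg\H{o} kernel times a general canonical quadric is a skew form of rank $2g-2$. We remove the genericity assumption on the spin curve and determine all points in the domain of the super period map at which this rank is attained. It is attained for every ineffective theta characteristic on every curve of gonality at least $4$, and we list the hyperelliptic and trigonal exceptions. We then study the opposite inclusion. The super Schottky ideal equals the $g$-th symbolic power of the Schottky ideal exactly when $g$ is $4$ or $5$, and its order of vanishing along the Jacobian locus grows like $g/\log g$.
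\end{abstract}

\section{Introduction}

Throughout, the ground field is $\CC$ and $g\geq4$. Let $\FM_g^{+,0}$ be the part of supermoduli space lying over the spin curves $(C,L)$ with $h^0(L)=0$. It is the domain of the super period map
\[
\widetilde p:\FM_g^{+,0}\longrightarrow\Aa_g .
\]
The Schottky ideal $I_g$ consists of the functions vanishing on Jacobians, and the super Schottky ideal $\widetilde I_g$ of the functions $f$ with $\widetilde p^{\,*}f=0$. The problem of describing $\widetilde I_g$ was raised by Codogni and Viviani \cite{CV}. There are $2g-2$ odd moduli, so $I_g^g\subset\widetilde I_g$. Witten and Felder--Kazhdan--Polishchuk asked for the least $d$ with $I_g^d\subset\widetilde I_g$, and the answer is now known:
\begin{itemize}[leftmargin=2em]
\item $d=g$ for odd $g$, and $d\geq g-1$ for even $g$, by Felder, Kazhdan and Polishchuk \cite{FKP};
\item $d=g$ for even $g\geq6$, by Shen \cite{S};
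\item $d=4$ for $g=4$, by Donagi and Noja \cite{DN}.
\end{itemize}

These results share a mechanism. Write $K=L^2$ for the canonical bundle, $V=H^0(L^3)$ for the odd cotangent space, and $N=I_2(K)$ for the space of quadrics through the canonical image of $C$. Multiplication by the Szeg\H{o} kernel $s$ sends $q\in N$ to a bivector
\[
\omega_q=sq\in\wedge^2V,\qquad \dim V=2g-2 .
\]
We say that $(C,L)$ has \emph{maximal rank} if $\omega_q$ has rank $2g-2$ for some, hence for general, $q\in N$. The equality $d=g$ says that a general even spin curve has maximal rank. It is proved by degenerating to a hyperelliptic curve in \cite{FKP}, and to a vanishing theta-null in \cite{S,DN}. These arguments do not tell whether a given nonhyperelliptic $(C,L)$ has maximal rank. Our main result decides this for all spin curves. Here ``trigonal'' means of gonality exactly $3$, and $T$ denotes a pencil of degree $3$.

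\begin{theorem}\label{thm:main}
A spin curve $(C,L)$ of genus $g\geq4$ with $h^0(L)=0$ has maximal rank if and only if none of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $C$ is hyperelliptic and $g$ is even;
\item $C$ is trigonal and $g=5$;
\item $C$ is trigonal and the degree $3$ line bundle $L^3T^{2-g}$ is effective;
\item $C$ is trigonal, $g=6$, and the kernel of $H^0(LT)\otimes H^0(KT^{-1})\to V$ is a plane, isotropic for the pairing \eqref{eq:beta}.
\end{enumerate}
In particular, if $C$ has gonality at least $4$, then $(C,L)$ has maximal rank for every ineffective $L$.
\end{theorem}

All four cases occur; see Section~\ref{sub:examples}. In terms of ideals, a nonhyperelliptic $(C,L)$ has maximal rank exactly when $\widetilde p^{\,*}(I_g^{g-1})$ generates, at that point, the ideal spanned by the product of all the odd coordinates.

In genus $4$, with trigonal pencils $T$ and $T'$, the theorem reads
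\begin{equation}\label{eq:genus4}
\rk\omega_q=6\quad\Longleftrightarrow\quad h^0(LT'T^{-1})=0
\qquad(0\neq q\in N).
\end{equation}
On a quadric cone $T=T'$, and the right side holds for every ineffective $L$. This contains the theorem of \cite{DN}.

Our second result concerns the opposite inclusion. Let $I_g^{(k)}$ be the symbolic power, consisting of the functions that vanish to order at least $k$ along the Jacobian locus. Let $e(g)$ be the largest integer for which
\[
I_g^{(g)}\subset\widetilde I_g\subset I_g^{(e(g))}.
\]
The surjectivity of the differential of $\widetilde p$ on the bosonic quotient, proved in \cite{CV}, gives $e(g)\geq2$. Since $I_4$ is principal, \cite{DN} gives $e(4)=4$.

\begin{theorem}\label{thm:reverse}
Let $g\geq4$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The equality $\widetilde I_g=I_g^{(g)}$ holds if and only if $g=4$ or $g=5$.
\item For $g\geq5$,
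\[
\frac{g}{16\log_2g}<e(g)<1+\frac{4g}{\log_2g-2}.
\]
\end{enumerate}
\end{theorem}

Part (i) determines the super Schottky ideal in genus $5$. For $g\geq6$ we do not determine $\widetilde I_g$, nor the best constants in (ii).

The starting point is that, for a quadric of rank at most $4$, the bivector $\omega_q$ is a tensor product, whose rank is governed by the cohomology of one line bundle (Section~\ref{sec:rank4}). For gonality at least $4$, this essentially reduces Theorem~\ref{thm:main} to showing that multiplication by $2$ does not map the singular locus of the theta divisor into the theta divisor. We prove this by a tangent space argument for $g\geq6$ (Section~\ref{sec:general}) and by a monodromy argument for $g=5$ (Section~\ref{sec:five}). Section~\ref{sec:trigonal} treats gonality $2$ and $3$. Section~\ref{sec:reverse} uses all the even spin structures on a curve at once to bound $e(g)$.

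\section{Background on the codifferential}

\subsection{The Szeg\H{o} kernel}

From now on $h^0(L)=h^1(L)=0$. The Szeg\H{o} kernel $s(x,y)$ is the unique section of $(L\boxtimes L)(\Delta)$ on $C\times C$ with residue $1$ along the diagonal $\Delta$. It changes sign when $x$ and $y$ are exchanged. We view tensors of sections as kernels on $C\times C$. Thus $q\in N$ is a symmetric section $q(x,y)$ of $K\boxtimes K$ vanishing on $\Delta$, and
\[
\omega_q(x,y)=s(x,y)\,q(x,y)
\]
is a holomorphic antisymmetric section of $L^3\boxtimes L^3$. As a skew form on $V^*$, it takes the value $\omega_q(x,y)$ on the evaluation functionals at $x$ and $y$.

\subsection{Pulling back the Schottky ideal}

Local statements on $\Aa_g$ are made on Siegel space. Near the period matrix of a nonhyperelliptic curve, the Jacobian locus is smooth with conormal space $N$, and $I_g^{(k)}=I_g^k$. Let $\JJ$ be the ideal of nilpotents in the sheaf of even functions on $\FM_g^{+,0}$. The fiber of $\JJ^k/\JJ^{k+1}$ is $\wedge^{2k}V$, and $\JJ^g=0$.

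We need one fact from supergeometry. It comes from a formula of D'Hoker and Phong \cite{DP}; see \cite[Theorem~6.5]{CV} and \cite[Section~3.2]{DN}. \emph{If $f\in I_g$ has differential $q\in N$, then the class of $\widetilde p^{\,*}f$ in the fiber of $\JJ/\JJ^2$ at $(C,L)$ is $\omega_q$, up to a fixed nonzero constant.} Hence the map $I_g^k/I_g^{k+1}\to\JJ^k/\JJ^{k+1}$ is, on fibers and up to a constant,
\begin{equation}\label{eq:Phi}
\Phi_{L,k}:\Sym^kN\longrightarrow\wedge^{2k}V,\qquad
q_1\cdots q_k\longmapsto\omega_{q_1}\wedge\dots\wedge\omega_{q_k}.
\end{equation}
In top degree, $\Phi_{L,g-1}(q^{g-1})=(g-1)!\Pf(\omega_q)$. So maximal rank means that $\widetilde p^{\,*}(I_g^{g-1})$ generates $\JJ^{g-1}$ at $(C,L)$.

\subsection{Two elementary lemmas}

The first is the Schur complement argument that is also used in \cite{DN,S}.

\begin{lemma}\label{lem:schur}
If $\omega$ has the largest rank in a linear space of skew forms, then every form $\omega'$ in the space restricts to zero on $\ker\omega$.
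\end{lemma}

\begin{proof}
For small $t$, the rank of $\omega+t\omega'$ is $\rk\omega$ plus the rank of a form $t\,\omega'|_{\ker\omega}+O(t^2)$ on $\ker\omega$.
\end{proof}

For a space $\Sigma$ of sections of a line bundle, $\Sigma(-D)$ denotes the subspace vanishing on a divisor $D$.

\begin{lemma}\label{lem:jets}
If $\dim\Sigma\geq2$, then $\Sigma(-2y)$ has codimension $2$ for general $y\in C$. If $\dim\Sigma\geq3$, these subspaces span $\Sigma$ as $y$ runs through any dense open set.
\end{lemma}

\begin{proof}
Two independent sections have a nonzero Wronskian, which proves the first claim. A hyperplane containing all the $\Sigma(-2y)$ would violate the first claim.
\end{proof}

\section{The rank at quadrics of rank at most 4}\label{sec:rank4}

Let $A$ be a line bundle of degree $k$, generated by a pencil $U_A=\langle a_0,a_1\rangle\subset H^0(A)$. Put
\[
w_A(x,y)=a_0(x)a_1(y)-a_1(x)a_0(y),\qquad b_A=s\,w_A .
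\]
The kernel $b_A$ is holomorphic and symmetric. The next lemma is a form of a classical property of the Szeg\H{o} kernel; compare \cite[Chapter~II]{F}.

\begin{lemma}\label{lem:pencil}
We have $h^0(LA)=k$, and $b_A\in\Sym^2H^0(LA)$ is nondegenerate.
\end{lemma}

\begin{proof}
Take a reduced divisor $x_1+\dots+x_k$ in the pencil. Since $L$ has no cohomology, evaluation at the $x_i$ identifies $H^0(LA)$ with $\CC^k$. For $i\neq j$ we have $w_A(x_i,x_j)=0$, so the matrix $b_A(x_i,x_j)$ is diagonal. Its diagonal entries are, up to sign, the values of the Wronskian of $a_0,a_1$ at the $x_i$. These are nonzero because the divisor is reduced.
\end{proof}

Two pencils give a quadric of rank at most $4$, as in \cite{AM}.

\begin{proposition}\label{prop:rank4}
Let $A$ and $B$ have the same degree $k$ and be generated by pencils. Suppose $K=AB(D)$ with $D\geq0$, let $1_D$ be the equation of $D$, and put $q=w_Aw_B\,(1_D\boxtimes1_D)\in N$. Then $\omega_q$ lies in $\wedge^2H^0(L^3(-D))$, and
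\[
\rk\omega_q=2k\quad\Longleftrightarrow\quad h^0(LAB^{-1})=0 .
\]
\end{proposition}

\begin{proof}
The bivector $\omega_q$ is the image of $b_A\otimes w_B$ under the multiplication map
\begin{equation}\label{eq:mult}
H^0(LA)\otimes U_B\longrightarrow H^0(LAB)=H^0(L^3(-D)).
\end{equation}
Both spaces have dimension $2k$, and $b_A\otimes w_B$ is nondegenerate by Lemma~\ref{lem:pencil}. The exact sequence
\begin{equation}\label{eq:trick}
0\to LAB^{-1}\to LA\otimes U_B\to LAB\to0
\end{equation}
identifies the kernel of \eqref{eq:mult} with $H^0(LAB^{-1})$.
\end{proof}

Taking $D=0$ gives the following.

\begin{corollary}\label{cor:rank4}
Suppose $A$ has degree $g-1$, both $A$ and $KA^{-1}$ are globally generated, and $h^0(A^2L^{-1})=0$. Then $(C,L)$ has maximal rank. In particular, if $C$ has a globally generated theta characteristic, then $(C,L)$ has maximal rank for every ineffective $L$.
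\end{corollary}

The case $g=4$, $A=T'$, $B=T$ of Proposition~\ref{prop:rank4} is \eqref{eq:genus4}.

\section{The rank in gonality at least 4 and genus at least 6}\label{sec:general}

\begin{proposition}\label{prop:general}
If $g\geq6$ and $C$ has gonality at least $4$, then $(C,L)$ has maximal rank.
\end{proposition}

The proof occupies this section.

\subsection{Plane quintics and bielliptic curves}

On a smooth plane quintic, $\OO(1)$ is a globally generated theta characteristic, so Corollary~\ref{cor:rank4} applies.

Suppose instead that $f:C\to C'$ is a double cover of an elliptic curve. Then $K=f^*\delta$ with $\deg\delta=g-1$. If $g$ is odd, a square root of $\delta$ pulls back to a globally generated theta characteristic.

If $g$ is even, take a general fiber $f^*p=x+x'$ and a square root $\alpha$ of $\delta(-p)$. It has degree at least $2$. Proposition~\ref{prop:rank4}, with $A=B=f^*\alpha$ and $D=x+x'$, gives a form $\omega_q$ whose kernel is spanned by the evaluations at $x$ and $x'$. We have $s(x,x')\neq0$ for general $p$, since $s(x,x')$ blows up as $p$ approaches a branch point. By the Enriques--Babbage theorem \cite[III.3]{ACGH}, $C$ is an intersection of quadrics. So some $q'\in N$ does not contain the line through $x$ and $x'$, that is, $q'(x,x')\neq0$. Then $\omega_{q'}$ is nonzero on $\ker\omega_q$. By Lemma~\ref{lem:schur}, the largest rank exceeds $\rk\omega_q=2g-4$.

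\subsection{Reduction to a minimal pencil}

Assume now that $C$ is neither bielliptic nor a plane quintic. The theorems of Martens and Mumford \cite[IV.5.1, IV.5.2]{ACGH} then give $\dim W^1_{g-2}\leq g-6$. Every component of $W:=W^1_{g-1}$ has dimension at least $g-4$. Hence the $A\in W$ for which $A$ and $KA^{-1}$ are globally generated are dense in $W$. By Corollary~\ref{cor:rank4} and semicontinuity, it suffices to derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
h^0(A^2L^{-1})>0\qquad\text{for all }A\in W.
\end{equation}

Let $P$ have the least degree $k$ among line bundles with two independent sections. Then $k\leq(g+3)/2$ by \cite[V.1.1]{ACGH}, and $U:=H^0(P)$ is a basepoint-free pencil. Put
\[
r=g-1-k\geq1,\qquad M=P^2L^{-1},\qquad H=H^0(KP^{-1}).
\]
Then $\dim H=r+2$ and $h^0(KM^{-1})=h^0(M)+2r$. For a general effective divisor $R$ of degree $r$, Riemann--Roch and Lemma~\ref{lem:jets} give
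\begin{equation}\label{eq:2R}
h^0(M(2R))=h^0(KM^{-1}(-2R))=h^0(M).
\end{equation}
Applying \eqref{eq:assume} to $A=P(R)$, we find that $M$ is effective. Since $L=KP^{-2}\otimes M$ is not effective,
\begin{equation}\label{eq:petri}
h^0(KP^{-2})=0 .
\end{equation}
Therefore
\[
3\leq h^0(P^2)=2k-g+1=\deg M\leq4 .
\]
So $g=2k-2$ or $g=2k-3$. It follows that $r=1$ for $g=6,7$, that $r\geq2$ for $g\geq8$, and that $\deg M<k$. Thus $h^0(M)=1$. Let $D$ be the effective divisor of $M$, and put
\[
\Pi=H^0(K(-D)),\qquad\dim\Pi=2r+1 .
\]

The system $H$ has no base point. Otherwise $h^0(P(x))=3$ for some $x$, and $P(x)$ is very ample by minimality of $k$. Then $g=k(k-1)/2\leq2k-2$, which makes $C$ a plane quintic.

\subsection{The tangency condition}

By \eqref{eq:petri} and the basepoint-free pencil trick, multiplication embeds $U\otimes H$ in $H^0(K)$.

Let $A=P(R)$ with $R$ general. Then $h^0(A)=2$, and the Petri map of $A$ is injective with image $U\otimes H(-R)$. By \cite[IV.4.2]{ACGH}, $W$ is smooth at $A$ with this conormal space. By \eqref{eq:2R}, the theta divisor $W_{g-1}$ is smooth at $A^2L^{-1}=\OO(D+2R)$, with conormal line $\Pi(-2R)$. The map $A\mapsto A^2L^{-1}$ sends $W$ into $W_{g-1}$, and its differential is multiplication by $2$. Hence
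\[
\Pi(-2R)\subset U\otimes H(-R).
\]
Now vary the points of $R$ one at a time and apply Lemma~\ref{lem:jets}. We obtain
\begin{equation}\label{eq:tangency}
\Pi\subset U\otimes H,\qquad
\Pi(-2y)\subset U\otimes H(-y)\quad\text{for general }y\in C.
\end{equation}

\subsection{The contradiction for \texorpdfstring{$g\geq8$}{g at least 8}}

Choose $x\in D$ and a nonzero $a\in U$ vanishing at $x$. Both $\Pi$ and $a\otimes H$ lie in the hyperplane $(U\otimes H)(-x)$, of dimension $2r+3$. So $\Pi_0:=\Pi\cap(a\otimes H)$ has dimension at least $r\geq2$. By Lemma~\ref{lem:jets}, $\Pi=\Pi_0+\Pi(-2y)$ for general $y$.

By \eqref{eq:tangency}, the image of $\Pi$ in $(U/\CC a)\otimes H\cong H$ therefore lies in $H(-y)$ for general $y$, so it is zero. Thus $\Pi\subset a\otimes H$ and $2r+1\leq r+2$, which is false.

\subsection{The contradiction for \texorpdfstring{$g=6,7$}{g=6,7}}

Here $k=g-2$, $\deg D=g-3$ and $\dim H=\dim\Pi=3$. The system $H$ has degree $g$. It maps $C$ birationally onto a plane curve: $7$ is prime, and for $g=6$ the alternatives make $C$ hyperelliptic, trigonal or bielliptic.

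The ramification divisor of this map has degree $\kappa\leq\binom{g-1}2-g$, since $\kappa$ is at most the total delta invariant. Let $\mathcal T\subset H\otimes\OO_C$ be the line subbundle of tangent lines, with general fiber $H(-2y)$. Pl\"ucker's formula gives, in both genera,
\begin{equation}\label{eq:class}
-\deg\mathcal T=4g-2-\kappa\geq18 .
\end{equation}
We will bound the same number from above.

Write the elements of $\Pi$ as $a_0\otimes h_0+a_1\otimes h_1$, where $U=\langle a_0,a_1\rangle$. Evaluating $h_0$ and $h_1$ defines
\[
\rho:\Pi\otimes\OO_C\longrightarrow U\otimes KP^{-1}.
\]
This map has generic rank $2$. Otherwise, after relabeling, $h_1=fh_0$ on all of $\Pi$ for one rational function $f$. Then $h_0$ runs through $H$, so $fH\subset H$ and $f$ is constant. Thus $\Pi=a\otimes H$ for some $a\in U$. As $H$ has no base point, $a$ vanishes on $D$, and $L=P^2(-D)$ is effective, a contradiction.

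The image of $\rho$ lies in the kernel of the surjection $U\otimes KP^{-1}\to K|_D$. That kernel has rank $2$ and degree $g+3$. So the line bundle $\mathcal K=\ker\rho$ has degree at least $-(g+3)$. By \eqref{eq:tangency}, its general fiber is $\Pi(-2y)$.

Evaluating $a_0$ and $a_1$ instead defines a map $\mathcal K\to H\otimes P$, given at $y$ by $a_0(y)h_0+a_1(y)h_1$. Since $h_0(y)=h_1(y)=0$ and $a_0h_0+a_1h_1$ vanishes doubly at $y$, this section lies in $H(-2y)$. So we have a map $\mathcal K\to\mathcal T\otimes P$.

Suppose it is zero. Then, for general $y$, the line $\Pi(-2y)$ is spanned by a tensor $a\otimes h$ with $a(y)=0$ and $h(y)=0$. Since $\dim\Pi=3$, the space $\Pi\cap(a\otimes H)$ has dimension at least $2$ for at most one $[a]$. For general $a$, the same $h$ therefore serves for all the zeros of $a$. Then $h/a$ is a nonzero section of $KP^{-2}$, contrary to \eqref{eq:petri}.

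So the map is nonzero, and $-\deg\mathcal T\leq(g+3)+(g-2)\leq15$. This contradicts \eqref{eq:class} and proves Proposition~\ref{prop:general}.\qed

\section{The rank in genus 5}\label{sec:five}

\begin{proposition}\label{prop:five}
If $g=5$ and $C$ has gonality $4$, then $(C,L)$ has maximal rank.
\end{proposition}

A quadric of rank $3$ through $C$ gives $K=A^2(D)$, with $D\geq0$ and $A$ generated by a pencil. Then $\deg A\geq4$, so $D=0$ and Corollary~\ref{cor:rank4} applies. For the rest of the section we assume that there is no such quadric.

\subsection{Theta functions on the net of quadrics}\label{sub:theta}

We use the following facts \cite[Chapter~VI, Exercises~F]{ACGH}. The curve $C$ is the complete intersection of the net $\PP N\cong\PP^2$. The singular quadrics form a smooth quintic $\Gamma\subset\PP N$. The curve $W=W^1_4$ is smooth and connected, and $A\mapsto[w_Aw_{KA^{-1}}]$ is the \'etale double cover $W\to\Gamma$ that parametrizes the rulings.

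Let $\theta$ be the even theta function with divisor $\Theta=\{z\in\operatorname{Pic}^0C:h^0(Lz)>0\}$, so that $\theta(0)\neq0$. We write $\operatorname{Pic}^0C$ additively in the arguments of $\theta$. The map $A\mapsto z=AL^{-1}$ identifies $W$ with $\operatorname{Sing}\Theta$, and the covering involution with $z\mapsto-z$. The Hessian $q_z$ of $\theta$ at $z\in W$ is a nonzero element of $N$ representing the image of $z$ in $\Gamma$. It is even in $z$, and it has the factors of automorphy of $\theta$.

A second order theta function is even, so its restriction to $W$ descends to a section of $\OO_\Gamma(2)$. It is therefore a quadratic form in $q_z$; compare \cite[Section~7]{OPP}. The product $\theta(z+w)\theta(z-w)$ is a second order theta function in each variable. Thus there is a symmetric form $G$ of bidegree $(2,2)$ on $N\times N$ such that
\[
\theta(z+w)\theta(z-w)=G(q_z,q_w)\qquad(z,w\in W).
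\]

Every $A\in W$ is globally generated, and $h^0(A^2L^{-1})=0$ exactly when $\theta(2z)\neq0$. By Corollary~\ref{cor:rank4}, it suffices to rule out that $\theta(2z)$ vanishes identically on $W$.

Suppose it does. The quartic $G(q,q)$ then vanishes on $\Gamma$, hence identically. Since
\[
\Sym^2(\Sym^2N^*)=\Sym^4N^*\oplus\Sym^2(\wedge^2N^*),
\]
we get $G(q,q')=c(q\wedge q')$ for a quadratic form $c$ on $\wedge^2N$. Choose a line or a smooth conic $Y$ in the dual plane on which $c$ vanishes. Then
\begin{equation}\label{eq:pairs}
\theta(z+w)\theta(z-w)=0\quad\text{whenever $q_z$ and $q_w$ lie on a line }\ell\in Y.
\end{equation}

\subsection{A monodromy argument}

Suppose $Y$ is the pencil of lines through a point $q_z\in\Gamma$. Since $W$ is irreducible and symmetric, \eqref{eq:pairs} gives $\theta(z-w)=0$ for all $w\in W$. This fails for $w=z$.

In the other cases, let $X$ be the normalization of $\{(p,\ell)\in\Gamma\times Y:p\in\ell\}$. The map $X\to Y$ has degree $5$. If $Y$ is a line, then $X=\Gamma$. If $Y$ is a conic, then $X$ is the double cover of $\Gamma$ defined by a square root of the equation $c^*$ of the dual conic. It is connected, since otherwise a copy of $\Gamma$ would map to $Y\cong\PP^1$ with degree at most $2$.

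Let $\eta$ be the $\{\pm1\}$-torsor on $\Gamma$ defined by $W$. We claim that $\eta$ becomes trivial on $X$.

For general $\ell\in Y$, form a graph on the five points of $\ell\cap\Gamma$: join $q_z$ to $q_w$ when exactly one factor in \eqref{eq:pairs} vanishes. An edge between $p$ and $p'$ determines an element of $\eta_p\otimes\eta_{p'}$, by matching the lifts $z,w$ with $\theta(z-w)\neq0$. These data are invariant under the monodromy of $X\to Y$, which is transitive.

The graph has an edge. Indeed, near a ramification point of $X\to Y$, two of the five points have nearby lifts $z,w$, and then $\theta(z-w)\neq0$. Being regular on five vertices, the graph is a pentagon or is complete.

Fix a vertex $p$. In the pentagon, take the unique perfect matching of the other four vertices. In the complete graph, take all six edges among them. In both cases each of the four vertices lies on an odd number of chosen edges. Multiplying gives a canonical element of $\bigotimes_{p'\neq p}\eta_{p'}$. The product over all five points is the fiber of the norm of $\eta|_X$, which is a torsor on $Y\cong\PP^1$ and so is trivial. We obtain an element of $\eta_p$ that is compatible with monodromy. This proves the claim.

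As $W$ is connected, $Y$ must be a conic, and $X\cong W$ over $\Gamma$. Now consider the symmetric matrix of the net:
\[
0\to\OO_{\PP^2}(-1)^5\to\OO_{\PP^2}^5\to\mathcal G\to0 .
\]
Here $\mathcal G$ is a line bundle on $\Gamma$, and $H^0(\mathcal G(-1))=0$. On $\Gamma$ the adjugate matrix has rank one. So a principal $4\times4$ minor $m$, not identically zero on $\Gamma$, has divisor $2D_m$ with $\OO(D_m)\cong\mathcal G$. The two rulings are distinguished by a square root of $m$. Since $X\cong W$, the function $m/(c^*\lambda^2)$ is a square on $\Gamma$, for any nonzero linear form $\lambda$. Hence $\frac12\dv c^*$ is an effective divisor in the class of $\mathcal G(-1)$. This contradiction proves Proposition~\ref{prop:five}.\qed

\section{The rank on hyperelliptic and trigonal curves}\label{sec:trigonal}

Let $T$ be a pencil of degree $k\in\{2,3\}$ computing the gonality of $C$, and let $\pi:C\to\PP^1$ be the associated map. Put
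\[
E=H^0(LT),\qquad H=H^0(KT^{-1}),\qquad\mu:E\otimes H\to V .
\]
Then $\dim E=k$ and $\dim H=g-k+1$. The map $\xi\mapsto w_T\xi$ from $\wedge^2H$ to $N$ is injective, and both spaces have dimension $\binom{g-k+1}2$. So every $q\in N$ has the form $w_T\xi$, and
\begin{equation}\label{eq:tensor}
\omega_q=\mu_*(b_T\otimes\xi),\qquad\rk\omega_q\leq k\rk\xi .
\end{equation}

If $k=2$ and $g$ is even, then $\rk\omega_q\leq2g-4$. If $k=2$ and $g$ is odd, Corollary~\ref{cor:rank4} applies to the theta characteristic $T^{(g-1)/2}$. This dichotomy is the one underlying \cite[Section~8]{FKP}. If $k=3$ and $g=5$, then $\rk\omega_q\leq6$.

From now on $k=3$ and $g\neq5$.

\subsection{The multiplication map}

Since $L$ has no cohomology, $\pi_*L\cong\OO(-1)^3$. So $\pi_*(LT)=E\otimes\OO$, and $E$ defines a morphism $\phi:C\to\PP^2$. This plane model was used in genus $4$ by Takagi and Zucconi \cite{TZ}. Let $Z=\ker\mu$.

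\begin{lemma}\label{lem:coker}
The cokernel of $\mu$ is dual to $H^0(L^3T^{2-g})$. If $\mu$ is surjective, then $\dim Z=g-4$ and $\phi(C)$ is not a conic.
\end{lemma}

\begin{proof}
The trace splits $\pi_*K$ as $\OO(-2)\oplus\EE(1)$, where $\EE$ has rank $2$ and degree $g-4$. We have $H^0(\EE)=H$, and hence $H^1(\EE)=0$. All sections of $K$ come from $\EE(1)$, so $\pi^*\EE\to KT^{-1}$ is surjective. Tensoring with $LT$ and comparing determinants gives
\[
0\to T^{g-2}L^{-1}\to\pi^*\EE\otimes LT\to L^3\to0 .
\]
The middle term has $H^0=E\otimes H$ and $H^1=0$. So $\operatorname{coker}\mu=H^1(T^{g-2}L^{-1})$, which gives the first claim and the value of $\dim Z$.

Suppose $\phi$ has degree $m$ onto a conic. Then $2m=g+2$ and $LT=B^2$, where $B$ is the class of a fiber of $\phi$. Let $x_1+x_2+x_3$ be a general fiber of $\pi$. By the proof of Lemma~\ref{lem:pencil}, the points $\phi(x_i)$ are independent and pairwise orthogonal for $b_T$. So any one of them determines the other two, as the intersection of the conic with its polar line. Therefore $\phi^{-1}\phi(\{x_1,x_2,x_3\})$ is a union of fibers of $\pi$, and $B^3\cong T^m$. Then $L^3T^{2-g}=B^6T^{-1-g}=T$ is effective, so $\mu$ is not surjective.
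\end{proof}

By \eqref{eq:tensor}, maximal rank requires $\mu$ to be surjective. Let $\langle\,,\rangle$ be the symmetric form on $E$ inverse to $b_T$, and define an alternating pairing
\begin{equation}\label{eq:beta}
\beta:Z\times Z\to\wedge^2H
\quad\text{by restricting}\quad
(e\otimes h,e'\otimes h')\mapsto\langle e,e'\rangle\,h\wedge h'.
\end{equation}

\begin{proposition}\label{prop:trigonal}
Suppose $\mu$ is surjective. If $g=4$ or $g\geq7$, then $(C,L)$ has maximal rank. If $g=6$, it has maximal rank if and only if $\beta\neq0$.
\end{proposition}

\subsection{Tensors of rank two}

In this subsection $\mu$ is surjective and $g\geq6$. The space $Z$ contains no tensor of rank one. For a plane $F\subset E$, put $Z_F=Z\cap(F\otimes H)$. We regard $F$ as a point of the target $\PP^2$ of $\phi$. Let $\Bbbk$ be the function field of $\PP^1$.

\begin{lemma}\label{lem:ZF}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
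\item $Z_F=0$ for $F\notin\phi(C)$, and $\dim Z_F\leq(g-4)/3$ for all but finitely many $F$.
\item Let $0\neq z=e_1\otimes u_1+e_2\otimes u_2\in Z_F$. Then $u_1,u_2$ are independent over $\Bbbk$, every element of $Z_F$ is a $\Bbbk$-multiple of $z$, and $\dim Z_F\leq(g-2)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B_F$ be the base divisor of $F$. The pencil trick gives $Z_F\cong H^0(LT^{-2}(B_F))$. If this is nonzero, then multiplying twice by the pencil $H^0(T)$ shows that
\[
\dim Z_F\leq h^0(L(B_F))-2=\deg B_F-2 .
\]
Off $\phi(C)$ we have $B_F=0$. At a smooth point of $\phi(C)$ we have $\deg B_F=\deg\phi$, and $\deg\phi\leq(g+2)/3$ by Lemma~\ref{lem:coker}.

(ii) Since $\pi_*(LT)=E\otimes\OO$, the ratio $f=e_2/e_1=-u_1/u_2$ is not in $\Bbbk$. So it generates the cubic extension $\CC(C)/\Bbbk$. The generic fiber $\EE_\Bbbk$ has dimension $2$ over $\Bbbk$, so it is not stable under $f$. Thus $\EE_\Bbbk\cap f\EE_\Bbbk$ is a line over $\Bbbk$. It contains the coefficient of $e_1$ in every element of $Z_F$. Hence $Z_F=Rz$ for a $\CC$-subspace $R\subset\Bbbk$, and $Ru_1\oplus Ru_2\subset H$.
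\end{proof}

For $z\in Z$, put $z^\perp=\{z'\in Z:\beta(z,z')=0\}$. It contains $z$.

\begin{lemma}\label{lem:perp}
Every $\beta$-isotropic plane in $Z$ contains a tensor of rank two. If $z$ has rank two, then $\dim z^\perp\leq2$. In case of equality, the smallest subspace $H_z\subset H$ with $z^\perp\subset E\otimes H_z$ has dimension $3$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be a basis of $E$, with dual basis $e^1,e^2,e^3$. For $z=\sum e_i\otimes u_i$ and $z'=\sum e^i\otimes v_i$ we have $\beta(z,z')=\sum u_i\wedge v_i$. If $z$ has rank three and $z'\in z^\perp$, Cartan's lemma puts the $v_i$ in $\langle u_1,u_2,u_3\rangle$. Then some $z'-\lambda z$ has rank at most two. This proves the first claim.

If $z$ has rank two, choose the basis so that $u_3=0$. By Cartan's lemma, $z'\in z^\perp$ exactly when
\begin{equation}\label{eq:cartan}
(v_1,v_2)=(u_1,u_2)S\quad\text{for a symmetric }2\times2\text{ matrix $S$ over }\CC .
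\end{equation}
The map $z'\mapsto(v_1,v_2)$ is injective on $Z$, because $Z$ has no tensor of rank one.

Suppose every $S$ occurs. The relation $\sum e^iv_i=0$ shows that $e^1u_1$, $e^2u_2$ and $e^1u_2+e^2u_1$ all vanish on $\dv e^3$. At each point of this divisor $e^1$ or $e^2$ is a unit, so $u_1$ and $u_2$ vanish on it. Then $u_1/e^3$ is a nonzero section of $LT^{-2}$, which is impossible. Hence $\dim z^\perp\leq2$.

Finally, let $z'\in z^\perp$ have $v_3\in\langle u_1,u_2\rangle$. Then $z'=e_1'\otimes u_1+e_2'\otimes u_2$, and $e_1e_2'=e_2e_1'$ as sections on $C$. Since $\phi(C)$ lies on no conic, this holds in $\Sym^2E$, which forces $z'\in\CC z$. So if $z'\in z^\perp$ is independent of $z$, then $H_z=\langle u_1,u_2,v_3\rangle$ has dimension $3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trigonal}}

If $g$ is even, put $H'=H$. If $g\geq7$ is odd, put $H'=\ker v$ for a general $v\in H^*$. In both cases $\dim H'$ is even.

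For odd $g$, we check that the contraction $v:Z\to E$ is surjective. Given $F$, the condition $v(Z)\subset F$ has codimension $g-4-\dim Z_F$ in $H^*$. By Lemma~\ref{lem:ZF}, this codimension is at least $3$ off $\phi(C)$, at least $2$ at all but finitely many points, and positive everywhere. So a general $v$ satisfies none of these conditions.

Thus $E\otimes H'\to V$ is surjective in both cases. Its kernel $Z'$ has even dimension $n$, where $n=g-4$ for even $g$ and $n=g-7$ for odd $g$.

Let $\xi\in\wedge^2H'$ be nondegenerate, with inverse $\psi\in\wedge^2H'^*$. The image of a nondegenerate bivector in a quotient is nondegenerate exactly when the inverse form is nondegenerate on the kernel. So $\mu_*(b_T\otimes\xi)$ has rank $2g-2$ if and only if $\psi\circ\beta$ is nondegenerate on $Z'$. This settles $g=4$ and $g=7$, where $n=0$, and $g=6$, where $n=2$ and $H'=H$.

Let $g\geq8$, and suppose that $\psi\circ\beta$ is degenerate on $Z'$ for every $\psi$. Define constructible sets
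\[
X=\{[z]\in\PP Z:\rk z=2,\ \dim z^\perp=2\},\qquad
X'=\{[z]\in X:H_z\subset H'\}.
\]
For general $\psi$, the kernel of $\psi\circ\beta$ on $Z'$ has dimension at least $2$, and it is $\beta$-isotropic by Lemma~\ref{lem:schur}. By Lemma~\ref{lem:perp}, it contains a point of $X'$. For a given $[z]\in X'$, lying in this kernel imposes $\dim\beta(z,Z')=n-2$ linear conditions on $\psi$. Hence $\dim X'\geq n-2$.

For even $g$ we have $X'=X$. For odd $g$ we have $\dim X'\leq\dim X-3$, since $H'$ is general and $\dim H_z=3$. In both cases,
\[
\dim X\geq g-6 .
\]

By Lemma~\ref{lem:ZF}(i), the union of all but finitely many of the spaces $\PP Z_F$ has dimension at most $(g-4)/3<g-6$. So for some $F$, the set $X\cap\PP Z_F$ contains $j=g-5$ independent points. By Lemma~\ref{lem:ZF}(ii), they are $f_1z,\dots,f_jz$, where $z=e_1\otimes u_1+e_2\otimes u_2$ and the $f_i\in\Bbbk$ are independent over $\CC$.

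By \eqref{eq:cartan}, the map $z'\mapsto(v_1,v_2)$ sends $(f_iz)^\perp$ onto $f_i(u_1,u_2)\mathcal S_i$, for a two-dimensional space $\mathcal S_i$ of constant matrices. Since $u_1,u_2$ are independent over $\Bbbk$, the sum of these $j$ planes is direct. Therefore $2(g-5)\leq\dim Z=g-4$, which is false for $g\geq8$.\qed

\subsection{The exceptions occur}\label{sub:examples}

Every curve has an ineffective theta characteristic, so cases (a) and (b) of Theorem~\ref{thm:main} occur. For the others we use curves in $\PP^1_x\times\PP^1_t$, with $T=\OO(0,1)$.

\emph{Case} (c). Take a smooth curve $f(x)=h(t)$, where $f$ and $h$ are rational functions of degrees $3$ and $m\geq3$. It has genus $2m-2$, and $\OO_C(3,0)\cong\OO_C(0,m)$. So $L=\OO_C(2,-1)$ is a theta characteristic. It is ineffective because $\OO(2,-1)$ and $\OO(-1,-1-m)$ are acyclic. Here $L^3T^{2-g}=T$. Thus (c) occurs in every even genus.

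\emph{Case} (d). Take general forms $u_1,u_2,u_3$ of bidegree $(1,1)$ and a general cubic $c(t)$. Choose forms $w_i$ of bidegree $(1,2)$ with $u_i\partial_xw_i-w_i\partial_xu_i=c$. Let $C$ be the curve of bidegree $(3,4)$ defined by the determinant $\Psi$ of
\[
\begin{pmatrix}u_1&0&w_1\\-u_2&u_2&w_2\\0&-u_3&w_3\end{pmatrix}:
\OO(-1,-1)^2\oplus\OO(-1,-2)\longrightarrow\OO^3 ,
\qquad \Psi=u_1u_2u_3\sum_i\frac{w_i}{u_i}.
\]
Changing $w_1$, we may add to $\Psi$ any linear form in $t$ times $u_1u_2u_3$. The curve $\Psi=0$ is smooth at the nodes of $u_1u_2u_3=0$. By Bertini's theorem we may therefore take $C$ smooth. It is trigonal of genus $6$.

Write the cokernel as $LT$, with generating sections $e_i$, which are proportional to $1/u_i$. The resolution shows that $L$ has no cohomology, that $\mu$ is surjective, and that the first two columns span $Z$. For distinct points $x,x'$ in a general fiber of $\pi$,
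\[
0=\sum_i\Bigl(\frac{w_i}{u_i}(x)-\frac{w_i}{u_i}(x')\Bigr)
=c\,(x-x')\sum_i\frac1{u_i(x)u_i(x')}.
\]
So $\bigl(\sum e_i\boxtimes e_i\bigr)/w_T$ is a nonzero section of $(L\boxtimes L)(\Delta)$. As $h^0(L)=0$, its residue is a nonzero section of the degree zero bundle $L^2K^{-1}$. Hence $L^2\cong K$, and $b_T$ is a multiple of $\sum e_i\boxtimes e_i$. The value of $\beta$ on the first two columns is then a multiple of $u_2\wedge u_2=0$.

\section{The reverse inclusion}\label{sec:reverse}

Let $C$ be a general curve. Its $2^{g-1}(2^g+1)$ even theta characteristics are all ineffective, and a function in $\widetilde I_g$ pulls back to zero at each of them. Let $\Phi_k=\bigoplus_L\Phi_{L,k}$ be the sum of the maps \eqref{eq:Phi}.

\begin{lemma}\label{lem:criterion}
If $\Phi_k$ is injective for a general curve, then $e(g)\geq k+1$.
\end{lemma}

\begin{proof}
The maps $\Phi_j$ are multiplicative and $\Sym N$ is a domain, so $\Phi_j$ is injective for all $j\leq k$. If $f\in\widetilde I_g$ lies in $I_g^j$ near a general Jacobian, then $\Phi_j$ kills its leading form at all nearby Jacobians. For $j\leq k$ this gives $f\in I_g^{j+1}$.
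\end{proof}

\subsection{The Pfaffians in genus 5}

\begin{proposition}\label{prop:span}
For a general curve of genus $5$, the quartics $\Pf_L(q):=\Pf(\omega_q)$, with $L$ even, span $\Sym^4N^*$. Equivalently, $\Phi_4$ is injective.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sub:theta}, with $\theta$ attached to one fixed even characteristic. Let $\theta_L$ be the theta function with characteristic $L$. The $4^g$ functions $\theta_L(2z)$ form a basis of the theta functions of order four, and each has the parity of $L$; see \cite[Chapter~II, \S1]{M}.

Let $A$ vary locally in $W$, with $B=KA^{-1}$. By the proof of Proposition~\ref{prop:rank4}, $\Pf_L(q_z)$ is a unit times the determinant of \eqref{eq:mult}. By \eqref{eq:trick}, the two-term complex \eqref{eq:mult} computes the cohomology of the family $LAB^{-1}=A^2L^{-1}$. So its determinant is a local equation of the pullback of the theta divisor. Thus $\Pf_L(q_z)$ and $\theta_L(2z)$ have the same divisor on $W$. They also have the same factors of automorphy, so they are proportional. It follows that every even theta function of order four restricts on $W$ to a linear combination of the $\Pf_L(q_z)$.

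For $v\in H^0(K)^*$, the function
\[
\frac{d^4}{dt^4}\Big|_{t=0}\theta(z+tv)\theta(z-tv)
\]
is a second order theta function, equal to $6q_z(v)^2$ on $W$. Its square is even of order four. Since a quartic is determined by its restriction to $\Gamma$, the span of the $\Pf_L$ contains $q\mapsto q(v)^4$ for every $v$.

The map $H^0(K)^*\to N^*$ given by $v\mapsto(q\mapsto q(v))$ is dominant, because its fiber over $0$ is the two-dimensional cone over $C$. So these fourth powers span $\Sym^4N^*$.
\end{proof}

\subsection{Products of Szeg\H{o} kernels}

For a perfect matching $\sigma$ of $\{1,\dots,n\}$ and distinct points $x_1,\dots,x_n\in C$, put
\[
S_\sigma(L)=\prod_{\{i<j\}\in\sigma}s_L(x_i,x_j).
\]
Here $s_L$ is the Szeg\H{o} kernel of $L$, and we trivialize each $L$ at the $x_i$.

\begin{proposition}\label{prop:independent}
Let $n=2^r$ with $r\geq1$, and let $g\geq4rn$. For general $(C,x_1,\dots,x_n)$, the $S_\sigma$ are linearly independent as functions of the even characteristic $L$. Consequently $\Phi_{n/2}$ is injective.
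\end{proposition}

\begin{proof}
We first deduce the last statement. Let $Q\in\Sym^{n/2}N$. As a section on $C^n$, $\Phi_{L,n/2}(Q)$ is a nonzero multiple of $\sum_\sigma\pm S_\sigma(L)\,Q_\sigma(x)$. Here $Q_\sigma(x)$ is the polarization of $Q$ evaluated on the pairs of $\sigma$, and it does not depend on $L$. If $\Phi_{n/2}(Q)=0$, independence gives $Q_\sigma(x)=0$ for general $x$, so $Q=0$.

Independence is an open condition, so one example suffices. We construct it in three steps.

\emph{Step 1: the Schottky series.} We use the classical Poincar\'e series for the Szeg\H{o} kernel; see \cite{Z} for a recent account. Choose distinct points $p_{\pm1},\dots,p_{\pm g},x_1,\dots,x_n\in\CC$ and small nonzero numbers $\tau_1,\dots,\tau_g$. Put $\tau_{-a}=-\tau_a$ and
\[
\gamma_a(y)=p_a-\frac{\tau_a^2}{y-p_{-a}},\qquad
\sqrt{\gamma_a'(y)}=\frac{\tau_a}{y-p_{-a}} .
\]
The maps $\gamma_a=\gamma_{-a}^{-1}$ generate a Schottky group of rank $g$. The square roots extend to the group by the chain rule, and define a theta characteristic $L_\tau$ on the quotient curve. Changing the signs of the $\tau_a$ changes $L_\tau$ but not the curve. Consider
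\[
s_\tau(x,y)=\sum_\gamma\frac{\sqrt{\gamma'(y)}}{x-\gamma y}.
\]
The identity contributes $1/(x-y)$. For $x,y$ away from the $p_a$, a reduced word $\gamma_{a_1}\cdots\gamma_{a_m}$ contributes
\begin{equation}\label{eq:word}
\frac{\tau_{a_1}\cdots\tau_{a_m}}
{(x-p_{a_1})(p_{a_2}-p_{-a_1})\cdots(p_{a_m}-p_{-a_{m-1}})(y-p_{-a_m})}
\end{equation}
times a power series in the $\tau_a^2$ with constant term $1$. The term is bounded by $(\mathrm{const}\cdot|\tau|)^m$. So the series converges and is holomorphic near $\tau=0$.

As a function of $y$, the sum is a section of $L_\tau$ with a single simple pole at $x$. The residue theorem then shows that every holomorphic section of $L_\tau$ vanishes at $x$. As $x$ is arbitrary, $h^0(L_\tau)=0$, and $s_\tau$ is the Szeg\H{o} kernel.

\emph{Step 2: averaging over signs.} For $A\subset\{1,\dots,g\}$, let $c(\sigma,A)$ be the coefficient of $\tau^A=\prod_{a\in A}\tau_a$ in $S_\sigma(L_\tau)$. Then
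\[
c(\sigma,A)=\lim_{\tau\to0}\ \frac1{2^g\tau^A}\sum_{\epsilon\in\{\pm1\}^g}\epsilon^AS_\sigma(L_{\epsilon\tau}).
\]
It therefore suffices to find points $p_a,x_i$ and sets $A_\sigma$ for which the matrix $c(\sigma,A_{\sigma'})$ is invertible.

By \eqref{eq:word}, $c(\sigma,A)$ is a sum over systems of words, one for each pair of $\sigma$, which together use each $a\in A$ exactly once, as $a$ or as $-a$. Each system contributes $\pm1$ divided by a product of $n/2+|A|$ differences. These differences pair off the points $x_1,\dots,x_n$ and $p_{\pm a}$, $a\in A$. The pairing determines both the system of words and $\sigma$.

\emph{Step 3: a permutation network.} The Bene\v{s} network \cite{B} realizes every permutation of $n=2^r$ wires with $2r-1$ stages of $n/2$ two-by-two switches. Drawing each switch as $K_{2,2}$ gives a graph with $(4r-2)n$ edges, in which every bijection from the $n$ inputs to the $n$ outputs is realized by vertex-disjoint paths. Join the outputs in pairs by $n/2$ further edges. The new graph has at most $g$ edges, which we label by distinct indices $a$. Every perfect matching $\sigma$ of the inputs is realized in it by vertex-disjoint paths. Let $A_\sigma$ be the set of edges of one such system of paths.

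Assign $p_a$ and $p_{-a}$ to the two ends of the edge $a$, and $x_i$ to the $i$-th input. Place the vertices at distinct points of $\CC$. Displace the points assigned to each vertex from it by distinct fixed multiples of a small number $\delta$. Put the unused $p_{\pm a}$ elsewhere.

In the limit of $\delta^{n/2+|A|}c(\sigma,A)$ as $\delta\to0$, only those pairings survive in which each pair lies at one vertex. For $A=A_{\sigma'}$, each vertex carries either none or two of the relevant points. So there is exactly one such pairing, and it gives the matching $\sigma'$. After rescaling its columns, the matrix $c(\sigma,A_{\sigma'})$ thus tends to an invertible diagonal matrix.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A curve of gonality at least $4$ has genus at least $5$, and Propositions~\ref{prop:general} and~\ref{prop:five} give maximal rank. Hyperelliptic curves, and trigonal curves of genus $5$, were treated after \eqref{eq:tensor}. For the other trigonal curves, Lemma~\ref{lem:coker} shows that (c) is equivalent to the failure of surjectivity of $\mu$, which prevents maximal rank. When $\mu$ is surjective, Proposition~\ref{prop:trigonal} shows that (d) is the only exception.
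\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
(i) A function in $I_g^{(g)}$ pulls back to zero over the nonhyperelliptic locus, hence everywhere. So $I_g^{(g)}\subset\widetilde I_g$, with equality exactly when $e(g)=g$. For $g=4$ the map $\Phi_3$ is injective by \eqref{eq:genus4}, and for $g=5$ the map $\Phi_4$ is injective by Proposition~\ref{prop:span}. Lemma~\ref{lem:criterion} gives equality in both cases.

Let $g\geq6$ and $x\in C$. The map $q\mapsto q(x,\cdot)$ sends $N$ to $H^0(K(-2x))$, and
\[
\dim N=\tbinom{g-2}2>g-2=h^0(K(-2x)).
\]
So some nonzero $q$ satisfies $q(x,\cdot)=0$. On a small open set of nonhyperelliptic Jacobians, we can choose $x$ and $q$ holomorphically, and then $f\in I_g$ with $df=q$. For every $L$, evaluation at $x$ lies in the kernel of $\omega_q$, so $\Pf(\omega_q)=0$. Hence $f^{g-1}$ belongs to $\widetilde I_g$ but not to $I_g^{(g)}$.

(ii) For the lower bound, we may assume $g/(4\log_2g)\geq2$, as otherwise it is trivial. Let $n=2^r$ be the largest power of $2$ not exceeding this number. Then $4rn\leq g$. Proposition~\ref{prop:independent} and Lemma~\ref{lem:criterion} give
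\[
e(g)>\frac n2>\frac g{16\log_2g}.
\]

For the upper bound, put $k=e(g)-1$ and $\nu=\binom{g-2}2$. Near a general Jacobian, choose $3g-3$ functions $t$ on Siegel space that restrict to coordinates on the Jacobian locus. Their pullbacks are even coordinates at each even spin structure. So $\OO/\widetilde I_g$ embeds in a free $\CC\{t\}$-module of rank
\[
2^{g-1}(2^g+1)\,2^{2g-3}<16^g .
\]
It also surjects onto $\OO/I_g^{k+1}$, which is free of rank $\binom{\nu+k}k$. Since $1\leq k\leq g$,
\[
\binom{\nu+k}k\geq\Bigl(1+\frac\nu g\Bigr)^k\geq\Bigl(\frac g4\Bigr)^k .
\]
Therefore $k(\log_2g-2)<4g$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem[AM]{AM} A.~Andreotti and A.~Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa \textbf{21} (1967), 189--238.

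\bibitem[B]{B} V.~E.~Bene\v{s}, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.

\bibitem[CV]{CV} G.~Codogni and F.~Viviani, \emph{Moduli and periods of supersymmetric curves}, arXiv:1706.04910.

\bibitem[DN]{DN} R.~Donagi and S.~Noja, \emph{Schottky versus super Schottky in genus 4}, arXiv:2609.16131.

\bibitem[DP]{DP} E.~D'Hoker and D.~H.~Phong, \emph{Conformal scalar fields and chiral splitting on super Riemann surfaces}, Comm. Math. Phys. \textbf{125} (1989), 469--513.

\bibitem[F]{F} J.~Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[FKP]{FKP} G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{Regularity of the superstring supermeasure and the superperiod map}, arXiv:1905.12805.

\bibitem[M]{M} D.~Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser, 1983.

\bibitem[OPP]{OPP} W.~M.~Oxbury, C.~Pauly and E.~Previato, \emph{Subvarieties of $SU_C(2)$ and $2\theta$-divisors in the Jacobian}, arXiv:alg-geom/9701010.

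\bibitem[S]{S} Y.~Shen, \emph{On the super-Schottky ideal and powers of the classical Schottky ideal for $g\geq5$}, arXiv:2609.16150.

\bibitem[TZ]{TZ} H.~Takagi and F.~Zucconi, \emph{The moduli space of genus 4 even spin curves is rational}, arXiv:0904.3591.

\bibitem[Z]{Z} A.~Zuevsky, \emph{Szeg\H{o} quasiforms: a Schottky-scheme construction for vertex operator superalgebras}, arXiv:2611.06446.

\end{thebibliography}

\end{document}
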